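# A short proof that toric ideals of bipartite graphs are geometrically vertex decomposable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cummings, Da Silva, Rajchgot and Van Tuyl proved that the toric ideal of a bipartite graph is geometrically vertex decomposable. We give a proof consisting of two elementary lemmas and one induction. It needs no Gröbner basis computation, no Cohen–Macaulayness and no liaison theory. It works for every directed graph over every field.

## 1. Introduction

Geometric vertex decomposition is due to Knutson, Miller and Yong [KMY]. Klein and Rajchgot [KR] used it to define *geometrically vertex decomposable* (GVD) ideals. They showed that homogeneous GVD ideals are Cohen–Macaulay and glicci.

The toric ideal $I_G$ of a graph $G$ is the kernel of the map $K[E(G)]\to K[t_v : v\in V(G)]$ given by $\{u,v\}\mapsto t_ut_v$. We reprove the following theorem in full.

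**Theorem A** ([CDRV, Theorem 5.8]). *Let $G$ be a finite simple bipartite graph. Then $I_G$ is GVD. More generally, so is the ideal $I^G_{\mathbf e}$ of every path ordered matching $\mathbf e$ of $G$.*

The ideals $I^G_{\mathbf e}$ are auxiliary, and we recall them in Section 5.

**The known proof.** The only earlier proof I know is that of [CDRV], written for an algebraically closed field of characteristic zero. Later work such as [NRV] cites it. That proof specifies the ideals in the recursion by generators, and it imports three results of Constantinescu and Gorla [CG]:

- A Gröbner basis for these ideals, obtained from S-pairs and surgery on closed walks [CG, Lemma 2.6, Remark 2.7].
- Their Cohen–Macaulayness, which supplies the required unmixedness [CG, Theorem 2.8]. This rests on the Cohen–Macaulayness of initial ideals of $I_G$ and on a sheaf cohomology argument for basic double links [CG, Lemma 2.1].
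- An analysis of maximal path ordered matchings in graphs without leaves [CG, Lemmas 2.12, 2.13].

**What is new.** We define the ideals in the recursion as intersections of primes indexed by monotone labellings of the vertices. Unmixedness becomes a count of connected components (Lemma 1), and the decomposition step becomes a reachability argument (Lemma 2). None of the three imported results is needed, nor is the description of $I_G$ by cycles.

The same argument proves a statement that appears to be new. For a finite directed graph $D=(V,E)$, with loops and parallel arcs allowed, put
$$I_D=\ker\bigl(K[E]\to K[t_v^{\pm1}:v\in V],\quad (u\to v)\mapsto t_v/t_u\bigr).$$

**Theorem B.** *For every finite directed graph $D$ and every field $K$, the ideal $I_D$ is GVD.*

If $G$ is bipartite, orient all its edges from one side to the other to obtain $D$. Replacing $t_u$ by $t_u^{-1}$ on the first side shows that $I_G=I_D$. So Theorem B contains the statement about $I_G$. It is proved in Sections 2–4, and Section 5 deduces the statement about $I^G_{\mathbf e}$.

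**Credit for ideas.** The stacks below generalize the path ordered matchings of [CG], and our recursion has the same shape as the one in [CG, CDRV]. Our labellings are essentially lattice points of marked order polytopes [ABS]. The relabelling step in Lemma 1 is the usual way of finding their vertices (see [P]). The walks in Lemma 2 are the augmenting paths of network flow theory [FF]. No theorem from these works is used.

## 2. The definition

Let $R=R'[y]$ be a polynomial ring over $K$, where $R'$ is generated by the variables other than $y$. For an ideal $I\subseteq R$ and $d\ge0$, put
$$L_d=\{q\in R' : qy^d+(\text{terms of lower degree in }y)\in I\}.$$
These are ideals of $R'$, and $I\cap R'=L_0\subseteq L_1\subseteq\cdots$. An ideal is *unmixed* if all its associated primes have the same dimension.

**Definition.** An ideal $I$ is *GVD* if it is unmixed and one of the following holds:

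- $I$ is the unit ideal, or is generated by a possibly empty set of variables;
- for some variable $y$ we have $L_1=L_2=\cdots$, and both $L_0$ and $L_1$ are GVD in $R'$.

This is the definition of [KR] and [CDRV, Definition 2.1] in different notation. There one writes $\operatorname{in}_yI=\langle y^{d_i}q_i\rangle$ with $q_i\in R'$, and sets $C_{y,I}=\langle q_i\rangle$ and $N_{y,I}=\langle q_i:d_i=0\rangle$. Since $\operatorname{in}_yI=\bigoplus_dL_dy^d$, we have $N_{y,I}=L_0R$ and $C_{y,I}=(\bigcup_dL_d)R$. Comparing coefficients of $y^d$, their condition $\operatorname{in}_yI=C_{y,I}\cap(N_{y,I}+\langle y\rangle)$ says exactly that $L_1=L_2=\cdots$.

## 3. Stacks and their ideals

Fix $D=(V,E)$ and let $R=K[E]$. Grade $R$ by $\mathbb Z^V$, with $\deg(u\to v)=\varepsilon_v-\varepsilon_u$. From now on, "homogeneous" refers to this grading.

The ideal $I_D$ is spanned by the differences of monomials of equal degree. Modulo $I_D$, every homogeneous polynomial is therefore a scalar multiple of a monomial. This gives:

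> **(1)** If $I$ and $I'$ are homogeneous ideals containing $I_D$, and every monomial in $I$ lies in $I'$, then $I\subseteq I'$.

A vertex $v$ is *reachable* from $u$ if there is a directed path from $u$ to $v$, possibly of length zero. Connected components are always taken with directions ignored.

A **stack** in $D$ is a sequence of pairs of vertices
$$\sigma=((a_1,b_1),\dots,(a_r,b_r)),\qquad r\ge0,$$
such that $b_{i+1}$ is reachable from $a_i$ for $1\le i<r$. We call the $a_i$ and $b_i$ *marked*. They need not be distinct.

A **labelling** of $(D,\sigma)$ is a map $h:V\to\{0,\dots,r\}$ such that
$$h(u)\le h(v)\ \text{ for every arc }u\to v,\qquad h(a_i)=i,\qquad h(b_i)=i-1.$$
Thus $h$ equals $i$ along every directed path from $a_i$ to $b_{i+1}$, and equals $r$ at every vertex reachable from $a_r$. In particular:

> **(2)** If appending $(a,b)$ to $\sigma$ gives a stack, then $h(b)=r$ for every labelling $h$ of $(D,\sigma)$.

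This also holds for $r=0$, where the only labelling is $h=0$.

An arc is **$h$-flat** if its ends have the same label. A monomial is $h$-flat if all its variables are. The *plateaus* of $h$ are the connected components of the graph on $V$ formed by the $h$-flat arcs.

Let $P_h$ be the kernel of the map $R\to K[t_v^{\pm1}:v\in V]$ that sends each $h$-flat arc $u\to v$ to $t_v/t_u$ and every other arc to $0$. It is a homogeneous prime, and the monomials outside it are the $h$-flat ones. A monomial $m$ is $h$-flat exactly when the dot product $h\cdot\deg m$ is zero. This depends only on $\deg m$, so $P_h\supseteq I_D$.

The dimension of an algebra generated by Laurent monomials is the rank of their exponent vectors. For $R/P_h$, this is the rank of the signed incidence matrix of the flat arcs. Hence
$$\dim R/P_h=|V|-\#\{\text{plateaus of }h\}.\tag{3}$$

Define
$$J(D,\sigma)=\bigcap_{h\text{ a labelling of }(D,\sigma)}P_h ,$$
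where the empty intersection is $R$. This is a homogeneous ideal containing $I_D$. *A monomial lies outside $J(D,\sigma)$ exactly when it is flat for some labelling.*

For the empty stack, $J(D,\varnothing)=I_D$. So Theorem B is a case of the following.

**Theorem C.** *The ideal $J(D,\sigma)$ is GVD for every stack $\sigma$ in $D$.*

## 4. The proof

**Lemma 1.** *The ideal $J(D,\sigma)$ is unmixed.*

*Proof.* For $r=0$ the ideal is prime, so let $r\ge1$. The associated primes are the minimal members of the family $\{P_h\}$. Let $P_h$ be one of them. By (3), it suffices to show that the number of plateaus of $h$ depends only on $(D,\sigma)$.

Exactly $r+1$ plateaus contain marked vertices. Indeed, the sets
$$\{b_1\},\ \{a_1,b_2\},\ \dots,\ \{a_{r-1},b_r\},\ \{a_r\}$$
have different labels, and $a_i$ is joined to $b_{i+1}$ by a flat path.

Let $Z$ be a plateau with no marked vertex, and suppose that $Z$ has a neighbour outside $Z$. Every such neighbour has a label different from $h(Z)$. Choose one, $w$, with $|h(w)-h(Z)|$ least, and change the label of all of $Z$ to $h(w)$. The label of $Z$ does not move past that of any neighbour, so the result $h'$ is a labelling. All flat arcs stay flat, and an arc between $Z$ and $w$ becomes flat. By (1), $P_{h'}\subsetneq P_h$, contradicting minimality.

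So the plateaus with no marked vertex are exactly the connected components of $D$ with no marked vertex. Their number does not depend on $h$. ∎

For a monomial $m$, an **$m$-walk** is a walk that may use any arc forwards, and may use the arcs dividing $m$ backwards. If $m$ is $h$-flat, then $h$ never decreases along an $m$-walk.

**Lemma 2.** *Let $y:a\to b$ be an arc of $D$, and let $D'=D-y$. Suppose that appending $(a,b)$ to $\sigma$ gives a stack $\sigma'$ in $D'$. Then, for the ideal $J=J(D,\sigma)$ and the variable $y$,*
$$L_0=J(D',\sigma)\qquad\text{and}\qquad L_d=J(D',\sigma')\quad\text{for all }d\ge1.$$

*Proof.* All these ideals are homogeneous and contain $I_{D'}$. By (1), it suffices to compare their monomials.

By (2), every labelling of $(D',\sigma)$ has $h(b)=r\ge h(a)$. Hence $(D,\sigma)$ and $(D',\sigma)$ have the same labellings, and $L_0=J\cap R'=J(D',\sigma)$.

Now let $d\ge1$ and let $m\in R'$ be a monomial. Then $m\notin L_d$ if and only if both of the following hold:

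- (i) $y^dm\notin J$;
- (ii) no monomial $y^km'$ with $k<d$ and $m'\in R'$ has the same degree as $y^dm$.

Indeed, if (i) or (ii) fails, then $J$ contains $y^dm$ or $y^dm-y^km'$, so $m\in L_d$. Conversely, suppose that $J$ contains $y^dm+(\text{lower terms in }y)$ and that (ii) holds. Then $y^dm$ is a homogeneous component of this polynomial, so (i) fails.

It remains to show that (i) and (ii) hold exactly when $m$ is flat for a labelling of $(D',\sigma')$.

*Suppose that $m$ is flat for a labelling $h'$ of $(D',\sigma')$.* Then $h'(a)=r+1$ and $h'(b)=r$. So $y^dm$ is flat for the labelling $\min(h',r)$ of $(D,\sigma)$, which gives (i). Also
$$h'\cdot\deg(y^dm)=-d,\qquad h'\cdot\deg(y^km')\ge-k,$$
which gives (ii).

*Suppose that (i) and (ii) hold.* By (i), $y^dm$ is flat for a labelling $h$ of $(D,\sigma)$, and so $h(a)=h(b)=r$. Let $U$ be the set of ends of $m$-walks in $D'$ that start at $a$. Then $a\in U$, and $h=r$ on $U$.

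We claim that $b\notin U$. Otherwise, take a shortest $m$-walk in $D'$ from $a$ to $b$. Let $p$ and $q$ be the products of its forward and backward arcs. Then $q$ divides $m$, and $\deg p-\deg q=\varepsilon_b-\varepsilon_a=\deg y$. So the monomial $y^{d-1}pm/q$ contradicts (ii).

If $r\ge1$, it follows that $a_r\notin U$, because $b$ is reachable from $a_r$ in $D'$. The other marked vertices of $\sigma$ have labels below $r$, so they also lie outside $U$. No arc of $D'$ leaves $U$, and each arc dividing $m$ has both ends or neither end in $U$. Raising the label of $U$ to $r+1$ therefore gives a labelling of $(D',\sigma')$ for which $m$ is flat. ∎

**Proof of Theorem C.** We use induction on $2|E|+r$. If $E$ is empty or there is no labelling, then $J(D,\sigma)$ is the zero ideal or the unit ideal. So assume that $D$ has an arc and that a labelling exists.

If some arc satisfies the hypothesis of Lemma 2, we are done: $J(D,\sigma)$ is unmixed by Lemma 1, and $L_0$ and $L_1=L_2=\cdots$ are GVD by induction. For $r=0$, every arc satisfies that hypothesis.

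Let $r\ge1$, and let $X$ be the set of vertices reachable from $a_r$. Every labelling equals $r$ on $X$. Hence $X$ contains no marked vertex other than $a_r$, and it meets no directed path from $a_i$ to $b_{i+1}$ with $i<r$.

*Case 1: some arc $y:a\to b$ has $a\notin X$ and $b\in X$.* Since $b\in X$, the arc $y$ lies on none of the paths just mentioned. Since $a\notin X$, it lies on no directed path from $a_r$ to $b$. So appending $(a,b)$ to $\sigma$ gives a stack in $D-y$, and Lemma 2 applies.

*Case 2: there is no such arc.* Then no arc joins $X$ to its complement in either direction. Let $\sigma^-$ be $\sigma$ without its last pair. A labelling $h$ for $\sigma$ gives the labelling $\min(h,r-1)$ for $\sigma^-$. Conversely, a labelling for $\sigma^-$ has value $r-1$ at $b_r$ by (2), so resetting it to $r$ on $X$ gives a labelling for $\sigma$. Both operations keep flat arcs flat. By (1), $J(D,\sigma)=J(D,\sigma^-)$, which is GVD by induction. ∎

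This proves Theorem B, and with it that $I_G$ is GVD for every bipartite graph $G$.

## 5. The ideals of path ordered matchings

To obtain the last sentence of Theorem A, we check that the auxiliary ideals of [CG, CDRV] are among ours.

A *path ordered matching* $\mathbf e$ of a bipartite graph $G$ consists of disjoint edges $e_i=\{a_i,b_i\}$, $1\le i\le r$, such that $\{a_i,b_{i+1}\}$ is an edge for $i<r$. One also requires that $\{a_i,b_j\}$ is not an edge for $i>j$, but we will not need this.

All the $a_i$ lie on one side of $G$. Orient every edge away from that side, and let $D$ be the resulting directed graph with $\mathbf e$ removed. Then $\sigma=((a_i,b_i))_{i=1}^r$ is a stack in $D$.

When a cycle of $G$ is traversed, its edges are used alternately forwards and backwards. Its binomial is the difference of the two corresponding products. By definition, $I^G_{\mathbf e}\subseteq K[E(G)]$ is generated by $I_{G\setminus\mathbf e}=I_D$ and by the monomials obtained from a term of a cycle binomial by deleting a nonempty set of variables in $\mathbf e$.

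Deleting as many variables as possible, we see that $I^G_{\mathbf e}$ is the extension of the following ideal $I\subseteq K[E(D)]$. It is generated by $I_D$ and the monomials
$$m_\Gamma=\text{the product of the backward edges of }\Gamma\text{ that are not in }\mathbf e,$$
where $\Gamma$ runs over the traversed cycles of $G$ that use some $e_j$ backwards.

**Proposition 3.** $I=J(D,\sigma)$.

*Proof.* Let $\Gamma$ use $e_j$ backwards, and suppose that $m_\Gamma$ is flat for a labelling $h$. The rest of $\Gamma$ leads from $a_j$ to $b_j$, so one of its steps goes from a label $\ge j$ to a label $\le j-1$. Its steps in $D$ do not decrease $h$, and each $e_i$ joins the labels $i$ and $i-1$. So this step uses $e_j$ a second time, which is impossible. Hence $I\subseteq J(D,\sigma)$.

Conversely, let $m\in K[E(D)]$ be a monomial outside $I$. There is no $m$-walk in $D$ from $a_i$ to $b_j$ with $i\ge j$. Otherwise, prefix it with $a_j,b_{j+1},a_{j+1},\dots,b_i,a_i$, and shorten the result to a simple path from $a_j$ to $b_j$. This path avoids $e_j$. Closing it with $e_j$ gives a cycle $\Gamma$ with $m_\Gamma\mid m$, contradicting $m\notin I$.

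Let $h(v)$ be the largest $i$ for which some $m$-walk in $D$ leads from $a_i$ to $v$, and let $h(v)=0$ if there is none. Then $h$ does not decrease along arcs, and the arcs dividing $m$ have equal values at both ends. Clearly $h(a_i)\ge i$, and we have just shown that $h(b_i)\le i-1$. Hence $h(b_1)=0$, $h(a_r)=r$, and
$$i\le h(a_i)\le h(b_{i+1})\le i\qquad(1\le i<r).$$
So $h$ is a labelling for which $m$ is flat, and $m\notin J(D,\sigma)$. By (1), $J(D,\sigma)\subseteq I$. ∎

By Theorem C, $I$ is GVD. Extending an ideal to a ring with one more variable preserves this property: the extension is unmixed, and for the new variable every $L_d$ is the original ideal. Adjoining $e_1,\dots,e_r$ in turn shows that $I^G_{\mathbf e}$ is GVD. This completes the proof of Theorem A. ∎

The Cohen–Macaulayness of $K[E(G)]/I^G_{\mathbf e}$, which was an input to the earlier proof, now follows from Theorem A by [KR, Corollary 4.5].
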